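\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{qu}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Equations in Kac--Moody groups]{Undecidability of equations in \\ Kac--Moody groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solving equations in a Chevalley group of rank at least two is exactly as hard as solving them in the ring of coefficients. We prove that this fails for Kac--Moody groups of indefinite type. Hilbert's tenth problem over the integers reduces to the Diophantine problem in every such group over a field of characteristic zero, including $\mathbb{C}$ and $\R$. The same holds over an arbitrary field, including a finite one, whenever the commutation relations are non-trivial. In particular, the finitely presented simple Kazhdan Kac--Moody groups of Caprace and R\'emy have undecidable Diophantine problem. No symmetrisability is assumed. In rank at least three, the only indefinite groups not covered are those with trivial commutation relations over algebraic extensions of finite fields.
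\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Tits} associated a group to every generalised Cartan matrix $A$ and field $K$. These \emph{Kac--Moody groups} are given by Steinberg-type presentations and act on twin buildings. An indecomposable matrix $A$ is of finite, affine or indefinite type. Finite type gives the Chevalley groups over $K$. Affine type gives, up to a centre and a torus, algebraic groups over the Laurent polynomial ring. All other matrices, for example that of $E_{10}$, are of indefinite type.

The \emph{Diophantine problem} in a group asks for an algorithm deciding whether a finite system of equations has a solution. Bunina, Myasnikov and Plotkin \cite{BMP} proved that the Diophantine problem in a Chevalley group of rank at least two over a commutative ring is equivalent to the one in the ring, and Voronetsky \cite{Vor} extended this to sufficiently isotropic reductive groups. These results concern the algebraic groups behind the finite and affine types. No such description over a ring is available in indefinite type, and to our knowledge the following question has not been answered for any group of that type.

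\begin{qu}\label{qu:main}
Is the Diophantine problem decidable in a Kac--Moody group of indefinite type?
\end{qu}

The question is most interesting over finite fields, $\R$ and $\mathbb{C}$, where the field itself causes no undecidability. Our main result gives a negative answer outside one explicit family. The terms used in it are defined in Section~\ref{sec:prelim}.

\begin{thmA}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalised Cartan matrix of indefinite type, and let $G$ be a Kac--Moody group of type $A$ over a field $K$. Suppose that at least one of the following holds:
\begin{enumerate}
\item $G$ has non-trivial commutation relations, as it does whenever $1\le a_{ij}a_{ji}\le 3$ for some $i,j$;
\item $K$ has characteristic zero;
\item $|I|\ge 3$ and $K$ is not algebraic over a finite field.
\end{enumerate}
Then Hilbert's tenth problem over $\Z$ reduces to the Diophantine problem in $G$, with finitely many fixed constants. Hence the Diophantine problem in $G$, and its first-order theory with constants, are undecidable.
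\end{thmA}

Theorem~\ref{thm:main} below is a more precise statement, which also covers subgroups such as the integral forms of these groups. The cases left open are discussed in Section~\ref{sec:other}.

Call $A$ \emph{$2$-spherical} if $a_{ij}a_{ji}\le 3$ for all $i\ne j$. If $A$ is $2$-spherical and indefinite and $q$ is large, then the simply connected Kac--Moody group over $\F_q$, modulo its centre, is a finitely presented simple group with property (T); see \cite{CR09}.

\begin{corB}
Every $2$-spherical Kac--Moody group of indefinite type, over any field, has undecidable Diophantine problem. This includes the simple Kazhdan groups just described.
\end{corB}

By Tarski's theorem, the first-order theory of a complex or real Chevalley group, with rational constants, is decidable. The opposite holds in indefinite type.

\begin{corC}
In every complex or real Kac--Moody group of indefinite type, solvability of systems of equations with constants defined over $\Z$ is undecidable.
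\end{corC}

We now place these results in the literature and describe the proof. The Diophantine problem is decidable in free groups \cite{Mak} and hyperbolic groups \cite{DG}. It is undecidable in non-abelian free nilpotent groups \cite{DLS}, in $\Z\wr\Z$ \cite{Dong}, and in many other wreath products \cite{CM}. Elementary equivalence of affine Kac--Moody groups was studied by Morita and Plotkin \cite{MP}.

Our proof also uses a wreath product $H\wr\Z\le G$, where $H$ is generated by at most two root groups. Caprace and R\'emy \cite{CR16} used subgroups of this kind in twin tree lattices, to prove simplicity. Undecidability does not in general pass from a subgroup to the ambient group, and we do not show that our subgroup is definable by equations. Instead, the main step (Proposition~\ref{prop:conj}) determines all solutions in $G$ of certain conjugacy equations whose coefficients lie in the subgroup. It uses both halves of the twin building to show that a solution has finite support.

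The translation generating $\Z$ is built in Section~\ref{sec:weyl} from strongly separated walls, a notion due to Behrstock and Charney \cite{BC}; compare also \cite{CF,CS}. For earlier results on sums of real roots and the commutation of distant root groups, see \cite{BP,Cap}. We prove the versions that we need. Section~\ref{sec:conj} treats the conjugacy equations, and Section~\ref{sec:main} uses them to encode multiplication. In case (1) we use J.~Robinson's idea \cite{Rob} of obtaining products from least common multiples. In case (2) we use Dong's idea \cite{Dong} of testing divisibility by $(X-1)^3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[x,y]=xyx^{-1}y^{-1}$ and $\N=\{0,1,2,\dots\}$. The centraliser of $x$ in $G$ is $C_G(x)$. Throughout, $A$ is indecomposable and of indefinite type.

\subsection{Equations and Hilbert's tenth problem}\label{ss:h10}
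An \emph{equation} in a group $G$, with constants in a finitely generated subgroup $\Gamma$, is an equality between two words in variables and generators of $\Gamma$. The variables range over $G$. When $G$ is not finitely generated, we call its Diophantine problem undecidable if it is so for some such $\Gamma$.

By Matiyasevich's theorem \cite{Mat}, solvability of polynomial equations in $\Z$, or equivalently in $\N$, is undecidable. Let $\varphi(n)$ be $n^2$ or $n^2+n$. Then $mn=k$ if and only if $\varphi(m+n)=\varphi(m)+\varphi(n)+2k$. So, over either domain, a polynomial equation can be effectively rewritten as a system of equations of the forms
\begin{equation}\label{eq:basic}
n_i=1,\qquad n_i+n_j=n_k,\qquad n_j=\varphi(n_i).
\end{equation}

\subsection{Roots}
Our references are \cite{Kac,MoPi,AB}. Let $Q$ and $Q^\vee$ be the free abelian groups on the simple roots $\alpha_i$ and the simple coroots $\alpha_i^\vee$, paired by $\pr{\alpha_j}{\alpha_i^\vee}=a_{ij}$. Let $W$ be the Weyl group. By a \emph{root} we always mean a real root. There are infinitely many. A root $\theta$ has a coroot $\theta^\vee$ and a reflection $s_\theta$.

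We regard elements of $W$ as chambers, and identify $\theta$ with the half-space $\{v\in W: v^{-1}\theta>0\}$. Its complement is $-\theta$. Only finitely many roots separate two given chambers, and adjacent chambers are separated by exactly one pair $\pm\theta$. A chamber lies on a minimal gallery from $f$ to $f'$ if and only if it lies in every root containing both.

We say that $\theta$ is \emph{constant} on $S\subseteq W$ if $S\subseteq\theta$ or $S\subseteq-\theta$. Roots $\theta,\theta'$ \emph{cross} if all four sets $(\pm\theta)\cap(\pm\theta')$ are non-empty. Otherwise $\theta$ is constant on $\theta'$ or on $-\theta'$. A pair of roots is \emph{prenilpotent} if the two roots cross or one contains the other. We use the following standard facts.
\begin{itemize}
\item[(R1)] The integers $\pr{\theta}{\theta'^\vee}$ and $\pr{\theta'}{\theta^\vee}$ are both positive, both zero or both negative. If $\theta$ and $\theta'$ cross, both have absolute value at most $3$.
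\item[(R2)] There are $\chi\in Q^\vee$ and $\rho\in Q$ with $\pr{\alpha_i}{\chi}<0$ and $\pr{\rho}{\alpha_i^\vee}<0$ for all $i$ \cite[Theorem 4.3]{Kac}.
\item[(R3)] Every element of $W$ lies in a smallest parabolic subgroup, and this subgroup is finite if the element has finite order.
\end{itemize}

Let $V$ be the quotient of $Q\otimes\Q$ by the common kernel of the coroots. By (R2), $|\pr{\theta}{\chi}|$ and $|\pr{\rho}{\theta^\vee}|$ bound the heights of $\theta$ and $\theta^\vee$. This gives:
\begin{itemize}
\item[(R4)] Only finitely many roots have image in a given bounded subset of $V$. Only finitely many coroots are bounded by a given constant on a given spanning set of $V$.
\end{itemize}
The action of $W$ on $V$ is faithful, since $\chi$ detects the sign of a root. It is irreducible, since a non-zero invariant subspace contains some $\alpha_i$, and then all of them by indecomposability.

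If $|I|\ge3$ then $\dim V\ge 3$. Otherwise, since the $\alpha_i$ lie in an open half-space of $V$, some $\alpha_i$ would be a non-negative combination of the others, contradicting $\pr{\alpha_i}{\alpha_i^\vee}=2$.

\begin{lem}\label{lem:nested}
If $\gamma\subseteq\alpha$ are roots, then $\pr{\gamma}{\alpha^\vee}$ and $\pr{\alpha}{\gamma^\vee}$ are positive. If also $\theta\subseteq\gamma$, then
\[
0<\pr{\gamma}{\theta^\vee}\le\pr{\gamma}{\alpha^\vee}\pr{\alpha}{\theta^\vee}.
\]
\end{lem}

\begin{proof}
The root $\gamma'=-s_\alpha\gamma$ contains $\alpha$, and $\pr{\gamma}{\alpha^\vee}\alpha=\gamma+\gamma'$. For $v\in\gamma$, the element $v^{-1}$ makes all three roots positive. With (R1) this proves the first claim. For the second, pair the identity with $\theta^\vee$ and apply the first claim to $\theta\subseteq\gamma$ and $\theta\subseteq\gamma'$.
\end{proof}

\subsection{Kac--Moody groups}
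A \emph{Kac--Moody group} $G$ of type $A$ over $K$ will mean the split minimal group of Tits \cite{Tits}, for any root datum, or its quotient by a central subgroup. The following facts can be found in \cite{Tits}, \cite[Chapter 8]{AB} and \cite{Mar}.

The group $G$ is generated by an abelian subgroup $T$ and root groups $U_\theta=\{u_\theta(r):r\in K\}\cong(K,+)$. Distinct root groups intersect trivially. The group $T$ acts on each $U_\theta$ by scalars. For $h\in Q^\vee$ and $r\in K^\times$ there is an element $r^h\in T$ acting on $U_\theta$ by $r^{\pr{\theta}{h}}$. There is a subgroup $N$ with $N/T=W$. An element of $N$ with image $v$ conjugates $U_\theta$ to $U_{v\theta}$ and $r^h$ to $r^{vh}$. Put
\[
\Gamma_0=\langle u_{\pm\alpha_i}(1): i\in I\rangle .
\]
For each root $\theta$, this group contains $u_\theta(1)$, as well as a lift of $s_\theta$ lying in $N\cap\langle U_\theta,U_{-\theta}\rangle$.

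For a prenilpotent pair $\alpha\ne\beta$ there are integers $C_{ij}$ such that
\begin{equation}\label{eq:comm}
[u_\alpha(r),u_\beta(s)]=\prod u_{i\alpha+j\beta}(C_{ij}r^is^j),
\end{equation}
where the product runs over the finitely many roots $i\alpha+j\beta$ with $i,j\ge1$. Every element of $\langle U_\alpha,U_\beta\rangle$ is uniquely a product, in a fixed order, of elements of $U_\alpha$, $U_\beta$ and these $U_{i\alpha+j\beta}$. Two consequences follow.
\begin{itemize}
\item[(G1)] There is a homomorphism $\langle U_\alpha,U_\beta\rangle\to U_\alpha\times U_\beta$ which is the identity on $U_\alpha$ and $U_\beta$. If $[U_\alpha,U_\beta]\ne1$, then $[u_\alpha(r),u_\beta(s)]\ne1$ whenever $rs\ne0$.
\end{itemize}
We say that $G$ has \emph{non-trivial commutation relations} if $[U_\alpha,U_\beta]\ne1$ for some prenilpotent pair. If $1\le a_{ij}a_{ji}\le3$, then $\alpha_i,\alpha_j$ is such a pair over every field, because $C_{11}=\pm1$.

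Let $U_\pm$ be generated by the positive, respectively negative, root groups. Then $U_+\cap N=1$. With $B_\pm=TU_\pm$, the sets $G/B_\pm$ are the chamber sets of two buildings on which $G$ acts by isometries of the gallery distance $\operatorname{dist}$. Write $v^\pm=vB_\pm$ for $v\in W$, and $\Sigma^\pm=\{v^\pm:v\in W\}$. These are apartments, so they contain every minimal gallery between two of their chambers.
\begin{itemize}
\item[(G2)] For each sign $\epsilon$, the group $U_{\epsilon\theta}$ fixes $v^\epsilon$ for all $v\in\theta$. If $v\in\theta$ and $v'\notin\theta$ are adjacent, it is transitive on the chambers other than $v^\epsilon$ in the panel containing $v^\epsilon$ and $v'^\epsilon$.
\item[(G3)] The stabiliser of a pair $(v^+,v^-)$ is $T$. The $G$-orbit of a pair $(v^+,v'^-)$ determines $v^{-1}v'$.
\end{itemize}
Fact (G3) restates the equality $B_+\cap B_-=T$ and the Birkhoff decomposition.

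\section{A translation in the Weyl group}\label{sec:weyl}

In this section we construct an element $w\in W$ whose powers move a given prenilpotent pair along a chain of nested roots. We begin by finding roots in general position.

\begin{lem}\label{lem:generic}
Let $\alpha,\beta$ be a prenilpotent pair, possibly with $\alpha=\beta$. Let $F$ be a finite set of non-zero linear functionals on $V$. Then there is a root $\gamma\subsetneq\alpha\cap\beta$ with $|f(\gamma)|\ge5$ for all $f\in F$.
\end{lem}

\begin{proof}
We first ignore the inclusion. Let $\Lambda$ be the set of lines in $V\otimes\R$ that are limits of the lines spanned by a sequence of distinct roots. It is non-empty and $W$-invariant. By (R4), it suffices to find a line of $\Lambda$ on which no $f\in F$ vanishes.

Suppose there is none. Consider the smallest finite union of rationally defined subspaces containing all lines of $\Lambda$. Its maximal subspaces are non-zero and proper, and $W$ permutes them. So some finite index normal subgroup $W_0$ preserves a non-zero proper subspace $E$ of $V$, which we take minimal. If $\dim E\ge2$, then $E\cap s_{\alpha_i}E\ne0$, and so $s_{\alpha_i}E=E$ for all $i$. This contradicts irreducibility. Hence $E$ is a line. Its $W$-translates span $V$, and $W_0$ acts on each of them by $\pm1$, because it preserves a lattice. Then $W$ is finite, a contradiction.

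Now we arrange the inclusion. If the pair is nested, replace both roots by the smaller one. Thus $\alpha$ and $\beta$ are equal or cross, and $D=\langle s_\alpha,s_\beta\rangle$ is finite. Enlarge $F$ so that it is $D$-invariant and contains $\alpha^\vee$ and $\beta^\vee$. Choose $\gamma$ as above, and adjacent chambers $v,v'$ separated by $\gamma$. Translate $\gamma,v,v'$ by $D$ so as to minimise the distance from $v$ to a fixed chamber of $\alpha\cap\beta$. Then $v\in\alpha\cap\beta$, since otherwise $s_\alpha$ or $s_\beta$ would reduce this distance. As $\gamma\ne\pm\alpha,\pm\beta$, also $v'\in\alpha\cap\beta$.

So $\gamma$ is constant on neither $\alpha$ nor $\beta$, and by (R1) it crosses neither. It is therefore constant on $-\alpha$ and on $-\beta$. These two sets meet, so one of $\pm\gamma$ lies in $\alpha\cap\beta$. The inclusion is strict, as this root omits $v$ or $v'$.
\end{proof}

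Fix a prenilpotent pair $\alpha,\beta$, possibly with $\alpha=\beta$. By repeated use of Lemma~\ref{lem:generic}, we choose roots
\[
\zeta\subsetneq\gamma_l\subsetneq\dots\subsetneq\gamma_1\subsetneq\alpha\cap\beta,
\qquad \alpha\cup\beta\subsetneq\eta,
\]
as follows. First choose $\eta$ linearly independent of $\alpha$ in $V$, by applying the lemma to $-\alpha,-\beta$. Next choose each $\gamma_i$ outside the span of its predecessors, until $\gamma_1,\dots,\gamma_l$ span $V$. By (R1) and (R4), only finitely many roots $\theta$ cross all the $\gamma_i$. Choose $\zeta$ so that $|\pr{\zeta}{\theta^\vee}|\ge5$ for these $\theta$ and for $\theta=\eta$. If $|I|\ge3$, require also that $\alpha,\eta,\zeta$ be linearly independent in $V$.

No root crosses both $\zeta$ and $\eta$. Indeed, a root crossing two nested roots crosses every root between them, and we chose $\zeta$ to avoid the roots crossing all the $\gamma_i$. Define
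\[
w=s_\zeta s_\eta,\qquad \eta_j=w^j\eta\quad(j\in\Z).
\]
Since $-\eta\subseteq-\zeta$, we have $\eta_1=s_\zeta(-\eta)\subseteq\zeta$. So the $\eta_j$ form a strictly decreasing chain, and no root crosses two of them. As only finitely many roots separate two chambers, $\bigcup\eta_j=W$ and $\bigcap\eta_j=\emptyset$.

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item For each root $\theta$ there is an integer $j$ such that $\theta$ is constant on $\eta_{j+1}$ and on $-\eta_{j-1}$. No non-zero power of $w$ fixes $\theta$.
\item Some chamber $p\in\eta_0\setminus\eta_1$ lies on a minimal gallery from $f'$ to $f$ for all $f'\in-\eta_{-1}$ and $f\in\eta_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For all $i$ but at most one, $\theta$ is constant on $\eta_i$ or on $-\eta_i$. As $\theta$ is not constant on $W$, there is a least integer $j+1$ such that $\theta$ is constant on $\eta_{j+1}$. Then $\theta$ is constant on $-\eta_j$ or on $-\eta_{j-1}$, and so in either case on $-\eta_{j-1}$. Replacing $\theta$ by $w^n\theta$ adds $n$ to this least integer, which proves the second claim.

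(2) Fix $f_0'\in-\eta_{-1}$ and $f_0\in\eta_2$. A minimal gallery between them contains a chamber $p\in\eta_0\setminus\eta_1$. Let $\theta$ be a root containing $f$ and $f'$, and take $j$ as in (1). If $j\le-1$, then $\theta$ is constant on $\eta_0$, which contains $f$ and $p$. If $j\ge2$, then $\theta$ is constant on $-\eta_1$, which contains $f'$ and $p$. Otherwise $\theta$ is constant on $\eta_2$ and on $-\eta_{-1}$, so it contains $f_0$ and $f_0'$. In each case $p\in\theta$.
\end{proof}

\begin{lem}\label{lem:centraliser}
The group $C=C_W(w)$ is infinite cyclic, and $C_W(w^n)=C$ for all $n\ne0$. No non-trivial element of $C$ fixes a root.
\end{lem}

\begin{proof}
On the plane spanned by $\zeta$ and $\eta$ in $Q\otimes\R$, the element $w$ has determinant $1$ and trace $\pr{\zeta}{\eta^\vee}\pr{\eta}{\zeta^\vee}-2\ge3$. It fixes the complementary subspace $\ker\zeta^\vee\cap\ker\eta^\vee$ pointwise. So $w$ is diagonalisable with positive eigenvalues. It therefore has the same eigenspaces as $w^n$, and the same centraliser.

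Let $\Omega$ be the set of roots that contain $w^j$ for all $j\gg0$ and omit $w^j$ for all $j\ll0$. Each $\langle w\rangle$-orbit in $\Omega$ contains a root separating $1$ from $w$, so there are finitely many orbits. By Lemma~\ref{lem:chain}(1), a given root does not separate $w^jv$ from $w^j$, for fixed $v$ and large $|j|$. Hence $C$ preserves $\Omega$ and permutes these orbits.

Suppose that $v\in C$ preserves each orbit. After multiplying $v$ by a power of $w$, we may assume that it fixes $\eta_0$, and so also $\eta_1$. Then $v\gamma_i$ is a $\langle w\rangle$-translate of $\gamma_i$ lying strictly between $\eta_1$ and $\eta_0$, so it equals $\gamma_i$. The $\gamma_i$ span $V$, so $v=1$. This shows that $\langle w\rangle$ has finite index in $C$.

If $v\in C$ has finite order, then $w$ normalises the finite parabolic subgroup given by (R3), and permutes the finitely many roots of its reflections. By Lemma~\ref{lem:chain}(1) there are no such roots, so $v=1$. Thus $C$ is torsion-free and virtually infinite cyclic, hence infinite cyclic. The last claim now follows from Lemma~\ref{lem:chain}(1).
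\end{proof}

\begin{lem}\label{lem:far}
For all large $n$ and all $\alpha',\beta'\in\{\alpha,\beta\}$, the groups $U_{\alpha'}$ and $U_{w^n\beta'}$ commute.
\end{lem}

\begin{proof}
Let $n\ge3$. Then $w^n\beta'\subseteq\alpha'$, so \eqref{eq:comm} applies. Suppose that $\delta=i\alpha'+jw^n\beta'$ is a root, with $i,j\ge1$. We show that this happens for only finitely many $n$.

By Lemma~\ref{lem:nested}, $\delta$ pairs positively with the coroots of $\alpha'$ and $w^n\beta'$. By (R1), both pairings in
\[
2=i\pr{\alpha'}{\delta^\vee}+j\pr{w^n\beta'}{\delta^\vee}
\]
are positive. So both equal $1$, and $\delta=\alpha'+w^n\beta'$. By Lemma~\ref{lem:chain}(1), $\delta$ is constant on $-\eta_1$ or on $\eta_2$.

In the first case some $\theta\in\{\pm\delta\}$ satisfies $\theta\subseteq\gamma_k\subseteq\alpha'$ for all $k$. Lemma~\ref{lem:nested} gives $|\pr{\gamma_k}{\delta^\vee}|\le\pr{\gamma_k}{\alpha'^\vee}$. By (R4), $\delta$ lies in a finite set independent of $n$, and hence so does $w^n\beta'$.

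In the second case some $\theta\in\{\pm w^{-n}\delta\}$ satisfies
$\theta\subseteq-\eta_{-1}\subseteq-w^{-1}\gamma_k\subseteq-\beta'$ for all $k$. In the same way $w^{-n}\delta$, and hence $w^{-n}\alpha'$, lies in a finite set independent of $n$.

Since no non-zero power of $w$ fixes a root, each case allows only finitely many $n$.
\end{proof}

\section{Conjugacy equations in Kac--Moody groups}\label{sec:conj}

We keep the notation of Section~\ref{sec:weyl}. Choose $d\ge2$ so that Lemma~\ref{lem:far} holds for $n\ge d$. Write $w^d=w_1^e$, where $w_1$ generates $C$ and $e\ge1$. Let $t_1\in N\cap\Gamma_0$ be a lift of $w_1$, and put
\[
t=t_1^e,\qquad H_i=t^i\langle U_\alpha,U_\beta\rangle t^{-i},\qquad q_j=w^{dj+1}p\qquad(i,j\in\Z).
\]
Then $tq_j^\pm=q_{j+1}^\pm$. The two roots defining $H_i$ lie between $\eta_{di+1}$ and $\eta_{di}$, while $q_j\in\eta_{dj+1}\setminus\eta_{dj+2}$. So these roots contain $q_j$ when $i\le j$, and omit it when $i>j$. By (G2),
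\begin{equation}\label{eq:cut}
H_i\text{ fixes }q_j^+\text{ if }i\le j,\qquad H_i\text{ fixes }q_j^-\text{ if }i>j.
\end{equation}

\begin{lem}\label{lem:lamps}
The subgroup $L$ generated by the $H_i$ is their direct sum, and $L\cap N=1$.
\end{lem}

\begin{proof}
The groups $H_i$ with $i\le j$ lie in $q_jU_+q_j^{-1}$, so $L\cap N=1$. Distinct $H_i$ commute by the choice of $d$. An element of $H_{j+1}$ that lies in the product of the $H_i$ with $i\le j$ fixes $q_j^+$ and $q_j^-$. By (G3) it lies in $T$, so it is trivial.
\end{proof}

For $\theta\in\{\alpha,\beta\}$, let $L_\theta=\bigoplus_i t^iU_\theta t^{-i}$. This abelian group is normalised by $T$ and $t$. We identify it with $K[X^{\pm1}]$ by letting $t^iu_\theta(r)t^{-i}$ correspond to $rX^i$.

The next lemma says that a ray which stays near the chambers $q_j$ must eventually enter the standard apartment.

\begin{lem}\label{lem:ray}
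Let $\epsilon$ be a sign, let $n\ne0$, and put $f_j=q_{nj}$. If $g\in G$ and $\operatorname{dist}(f_j^\epsilon,gf_j^\epsilon)\le D$ for all $j\ge0$, then $gf_j^\epsilon\in\Sigma^\epsilon$ for all large $j$.
\end{lem}

\begin{proof}
Identify $\Sigma^\epsilon$ with $W$. Let $P_i\subseteq W$ be the ball of radius $D$ about $f_i$, and let $R_i$ be the finite set of roots that are not constant on $P_i$. By Lemma~\ref{lem:chain}(1), for large $j$ every root in $R_0$ is constant on $P_j\cup P_{2j}$ and on $P_{-j}\cup P_{-2j}$. Translating, every root in $R_{2j}$ is constant on $P_0\cup P_j$. Fix such a $j\ge2$.

We claim that any chamber $z$ with $\operatorname{dist}(f_i,z)\le D$ can be moved into $P_i$ by a product of elements of groups $U_{\epsilon\theta}$, where $\theta\in R_i$ and $f_j\in\theta$. Take a gallery $f_i=z_0,\dots,z_m=z$ with $m\le D$. Suppose that $z_k$, with $k<m$, has been moved to a chamber $v\in W$ at distance at most $k$ from $f_i$. The image of $z_{k+1}$ lies in a panel that meets $W$ in $v$ and a neighbour $v'$. Let $\theta\in R_i$ be the root that separates $v$ from $v'$ and contains $f_j$. By (G2), some element of $U_{\epsilon\theta}$ moves the image of $z_{k+1}$ to $v$ or $v'$. The claim follows by induction.

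Applying the claim with $i=0$ gives $u\in G$ that fixes $P_j\cup P_{2j}$ pointwise, with $ugf_0\in P_0$. The chamber $ugf_{2j}$ is within distance $D$ of $f_{2j}$. So the claim with $i=2j$ gives $u'$ that fixes $P_0\cup P_j$ pointwise, with $u'ugf_{2j}\in P_{2j}$.

By Lemma~\ref{lem:chain}(2), $f_j$ lies on a minimal gallery from $f_0$ to $f_{2j}$. Hence $u'ugf_j$ lies on a minimal gallery between two chambers of $W$, and so it lies in $W$. It is within distance $D$ of $u'uf_j=f_j$, so it lies in $P_j$ and is fixed by $u'u$. Therefore $gf_j\in P_j$.
\end{proof}

We can now solve the equations that will be used in the encoding.

\begin{proposition}\label{prop:conj}
Let $\theta\in\{\alpha,\beta\}$ and $b\in L_\theta$. Let $y,y'\in Tt^n$ with $n\ne0$. Suppose that $x\in G$ satisfies
\[
xyx^{-1}=by'.
\]
Then $x=a\nu$ with $a\in L_\theta$ and $\nu\in N$, where $\nu y\nu^{-1}=y'$ and $[a,y']=b$. If $x$ also commutes with $u_\theta(1)$, then so does $\nu$, and $\nu\in T$.
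\end{proposition}

\begin{proof}
We first show that $x\in L_\theta N$. For this we may invert the equation and assume that $n>0$. Put $g=by'$ and $f_j=q_{nj}$. By \eqref{eq:cut}, for large $j$ we have
\[
gf_j^+=f_{j+1}^+,\qquad g^{-1}f_{-j}^-=f_{-j-1}^- .
\]
The same equalities hold for $y$, and $yx^{-1}=x^{-1}g$. It follows that $\operatorname{dist}(f_j^+,x^{-1}f_j^+)$ and $\operatorname{dist}(f_{-j}^-,x^{-1}f_{-j}^-)$ are eventually constant. By Lemma~\ref{lem:ray}, for large $j$ and $k$ there are $v_j,v_k'\in W$ with
\[
x^{-1}f_j^+=(v_jf_j)^+,\qquad x^{-1}f_{-k}^-=(v_k'f_{-k})^- .
\]
By (G3), $v_j=v_k'$. So all these elements equal a single $v\in W$. Let $\nu_0\in N$ be a lift of $v^{-1}$. Then $x_0=x\nu_0^{-1}$ fixes $f_j^+$ and $f_{-j}^-$ for all large $j$.

The element $y_0=\nu_0y\nu_0^{-1}=x_0^{-1}gx_0$ lies in $N$ and sends $f_j^+$ to $f_{j+1}^+$ for large $j$. Hence $y_0\in Tt^n$. Fix a large $j$ and write $g^{2j}=b_1b_2y'^{\,2j}$, where $b_1\in L_\theta$ involves only exponents at most $nj$, and $b_2\in L_\theta$ only exponents greater than $nj$. Using \eqref{eq:cut},
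\[
x_0f_j^-=x_0y_0^{2j}f_{-j}^-=g^{2j}x_0f_{-j}^-=g^{2j}f_{-j}^-=b_1b_2f_j^-=b_1f_j^- .
\]
Both $x_0$ and $b_1$ fix $f_j^+$. So $b_1^{-1}x_0\in T$ by (G3), and $x\in L_\theta N$.

Now write $x=a\nu$. Then $\nu y\nu^{-1}=a^{-1}by'a$ lies in $N\cap L_\theta y'$, so it equals $y'$ by Lemma~\ref{lem:lamps}. The equation then reads $[a,y']=b$. The image of $\nu$ in $W$ commutes with $w^{dn}$, so it lies in $C$. If $x$ commutes with $u_\theta(1)$, then so does $\nu$, because $L_\theta$ is abelian. The image of $\nu$ then fixes $\theta$, and is trivial by Lemma~\ref{lem:centraliser}.
\end{proof}

Call $y\in G$ a \emph{shift of degree $n$} if $y\in Tt^n$ and $[y,t]=1$. The shifts form a group on which the degree is a homomorphism. If $y=\tau t^n$ is a shift, then $\tau$ commutes with $t$, so it acts on all the groups $t^iU_\theta t^{-i}$ by the same scalar $\lambda\in K^\times$. We call $\lambda$ the \emph{scalar} of $y$ on $L_\theta$. Thus
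\begin{equation}\label{eq:shift}
[a,y]=(1-\lambda X^n)\,a\qquad(a\in L_\theta).
\end{equation}

\begin{lem}\label{lem:shifts}
The set $Y=\{g^e: g\in G,\ [g,t]=1\}$ consists of shifts. It contains $t^n=(t_1^n)^e$ for every $n\in\Z$.
\end{lem}

\begin{proof}
Let $g$ commute with $t$. Proposition~\ref{prop:conj} with $b=1$ gives $g=a\nu$ with $(1-X)a=0$. So $g\in N$, and its image lies in $C_W(w^d)=\langle w_1\rangle$. Hence $g^e\in T\langle t\rangle$.
\end{proof}

\section{Encoding arithmetic and statement of the main result}\label{sec:main}

We represent an integer by a shift of that degree, so that addition becomes multiplication in $G$. It remains to express the last equation of \eqref{eq:basic}. We say that a finite system $\mathcal E(y,y')$, with constants in $\Gamma$ and possibly further variables, \emph{encodes} a set $R\subseteq\Z^2$ if:
\begin{itemize}
\item[(a)] whenever $\mathcal E$ has a solution in $G$ in which $y,y'$ are shifts of degrees $n,r$, we have $(n,r)\in R$;
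\item[(b)] whenever $(n,r)\in R$, the system has a solution in $\Gamma$ with $y=t^n$ and $y'=t^r$.
\end{itemize}
We treat the three cases of Theorem~A in turn. In each, $c=u_\alpha(1)$, which is the polynomial $1\in L_\alpha$.

\begin{lem}[Non-trivial commutation relations]\label{lem:case1}
Suppose that $[U_\alpha,U_\beta]\ne1$. Then $\{(n,n^2+n):n\in\N\}$ is encoded by a system with $\Gamma=\Gamma_0$.
\end{lem}

\begin{proof}
Put $c'=u_\beta(1)$, and consider the system
\begin{align*}
[x,\,y^3t]&=[c,\,y'^{\,9}t^2], & [x,c]&=1, & [x,x']&=[c,c'],\\
[x',\,y^3t^2]&=[c',\,y'^{\,9}t^2], & [x',c']&=1.
\end{align*}
Given $n$ and $r$, write $n_1=3n+1$, $n_2=3n+2$ and $m=9r+2$. None of these is zero. The integers $n_1,n_2$ are coprime, and $n_1n_2=9(n^2+n)+2>0$.

For (a), Proposition~\ref{prop:conj} and \eqref{eq:shift} give $x=a\tau$ and $x'=a'\tau'$, with $a\in L_\alpha$, $a'\in L_\beta$ and $\tau,\tau'\in T$. They also give non-zero scalars with
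\[
(1-\lambda X^{n_1})\,a=1-\mu X^m,\qquad(1-\lambda'X^{n_2})\,a'=1-\mu'X^m .
\]
Sorting exponents by their classes modulo $n_1$ shows that $n_1$ divides $m$, since $1$ is not a multiple of $1-\lambda X^{n_1}$. If $m/n_1>0$, then the support of $a$ is $\{0,n_1,2n_1,\dots,m-n_1\}$. If $m/n_1<0$, it is $\{-n_1,-2n_1,\dots,m\}$. The same statements hold for $a'$ and $n_2$.

As $T$ is abelian, the equation $[x,x']=[c,c']$ reads
\[
a\cdot\tau a'\tau^{-1}\cdot\tau'a^{-1}\tau'^{-1}\cdot a'^{-1}=[c,c'].
\]
This is an equation in $L=\bigoplus H_i$. Applying the homomorphism of (G1) in each coordinate shows that $\tau$ commutes with $a'$, and $\tau'$ with $a$. So $[a,a']=[c,c']$. By (G1) again, the supports of $a$ and $a'$ intersect exactly in $\{0\}$.

It follows that $m/n_1>0$, and that no multiple of $n_1n_2$ lies strictly between $0$ and $m$. As $n_1n_2$ divides $m$, we get $m=\pm n_1n_2$. Both $m$ and $n_1n_2$ are congruent to $2$ modulo $3$, so $m=n_1n_2$. Hence $r=n^2+n$. Finally $m>0$ gives $n_1>0$, so $n\ge0$.

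For (b), take $x=\sum_{i=0}^{n_2-1}X^{in_1}\in L_\alpha$ and $x'=\sum_{i=0}^{n_1-1}X^{in_2}\in L_\beta$. These lie in $\Gamma_0$ and satisfy the system.
\end{proof}

In the two remaining cases we take $\alpha=\beta$ to be any root.

\begin{lem}[Characteristic zero]\label{lem:case2}
Suppose that $K$ has characteristic zero. Then $\{(n,n^2):n\in\Z\}$ is encoded by a system with $\Gamma=\Gamma_0$.
\end{lem}

\begin{proof}
Consider the system
\[
x_0=[[c,y],y]\,[[c,y'],t]^{-1},\qquad [x_i,t]=x_{i-1},\qquad[x_i,c]=1\qquad(i=1,2,3).
\]
If $y,y'$ are shifts with degrees $n,r$ and scalars $\lambda,\mu$, then $x_0$ is the polynomial
\[
a_0=(1-\lambda X^n)^2-(1-\mu X^r)(1-X)\in L_\alpha .
\]
Expanding at $X=1$ shows that $(1-X)^3$ divides $a_0$ if and only if $\lambda=1$, $\mu=1$ and $r=n^2$.

For (a), we show by induction that $x_i=a_i\tau_i$, where $a_i\in L_\alpha$, where $\tau_i\in T$ centralises $L_\alpha$, and where $(1-X)^ia_i=a_0$. For $i=0$ take $\tau_0=1$. For $i\ge1$ we have
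\[
x_itx_i^{-1}=a_{i-1}(\tau_{i-1}t),
\]
and $\tau_{i-1}t$ acts on $L_\alpha$ as multiplication by $X$. Proposition~\ref{prop:conj} gives $x_i=a_i\tau_i$ with $(1-X)a_i=a_{i-1}$. It also shows that $\tau_i\in T$ commutes with $c$ and conjugates $t$ to $\tau_{i-1}t$. Hence $\tau_i$ commutes with every $t^jct^{-j}$. As it acts on root groups by scalars, it centralises $L_\alpha$. This completes the induction, so $(1-X)^3$ divides $a_0$ and $r=n^2$.

For (b), take $x_i=a_0/(1-X)^i$. These polynomials have integer coefficients, so they lie in $\Gamma_0$.
\end{proof}

\begin{lem}[A scalar of infinite order]\label{lem:case3}
Suppose that $|I|\ge3$ and that $K$ is not algebraic over a finite field. Then $\{(n,n^2):n\in\Z\}$ is encoded by a system with $\Gamma=\langle\Gamma_0,\tau\rangle$, for some $\tau\in T$.
\end{lem}

\begin{proof}
The roots $\alpha,\eta,\zeta$ are linearly independent in $V$. So some $h\in Q^\vee$ vanishes on $\eta$ and $\zeta$ but not on $\alpha$. Choose $\kappa\in K^\times$ of infinite order, and put $\tau=\kappa^h$. Since $wh=h$, this is a shift of degree $0$. Its scalar $\lambda$ on $L_\alpha$ has infinite order. Also $\tau$ commutes with a lift $s\in N\cap\Gamma_0$ of $s_\eta$ lying in $\langle U_\eta,U_{-\eta}\rangle$.

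Consider the system stating that variables $\sigma,\sigma'$ commute with both $t$ and $s$, and that
\begin{gather*}
[x_1,t]=[c,y],\qquad[x_2,t]=[c,y'],\\
[x_3,\tau t]=[c,\sigma y],\qquad[x_4,\sigma t]=[c,\sigma'y],\qquad[x_5,\tau t]=[c,\sigma'y'].
\end{gather*}

For (a), the proof of Lemma~\ref{lem:shifts} shows that $\sigma$ and $\sigma'$ lie in $N$, with images in $C$. The reflection $s_\eta$ inverts $w$, and hence inverts the cyclic group $C$. So these images are trivial. Thus $\sigma,\sigma'$ are shifts of degree $0$, say with scalars $\mu,\mu'$.

By Proposition~\ref{prop:conj} and \eqref{eq:shift}, each displayed equation implies a divisibility of the form $(1-\xi X)\mid(1-\xi'X^k)$, and this holds exactly when $\xi'=\xi^k$. The first two equations therefore show that $y$ and $y'$ have scalar $1$. The other three give $\mu=\lambda^n$, $\mu'=\mu^n$ and $\mu'=\lambda^r$. Hence $r=n^2$.

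For (b), take $\sigma=\tau^n$ and $\sigma'=\tau^{n^2}$, and let the $x_i$ be the quotients in these five divisibilities. Their coefficients are integer Laurent polynomials in $\lambda$, so they lie in $\langle c,t,\tau\rangle$.
\end{proof}

We can now give the full form of our main result.

\begin{theorem}\label{thm:main}
Let $G$ satisfy the hypotheses of Theorem~A. There is a finitely generated subgroup $\Gamma\le G$, and an algorithm that turns an integer polynomial $P$ into a finite system $\mathcal E_P$ with constants in $\Gamma$, such that the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ has an integer zero;
\item[(ii)] $\mathcal E_P$ has a solution in $\Gamma$;
\item[(iii)] $\mathcal E_P$ has a solution in $G$.
\end{enumerate}
Consequently every group $G'$ with $\Gamma\le G'\le G$ has undecidable Diophantine problem. In cases (1) and (2) of Theorem~A one may take $\Gamma=\Gamma_0$.
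\end{theorem}

\begin{proof}
In case (1), apply Sections~\ref{sec:weyl} and~\ref{sec:conj} to a prenilpotent pair with $[U_\alpha,U_\beta]\ne1$. Work over $\N$, with $\varphi(n)=n^2+n$. In the other cases take $\alpha=\beta$, and work over $\Z$, with $\varphi(n)=n^2$. Lemma~\ref{lem:case1}, \ref{lem:case2} or \ref{lem:case3} provides $\Gamma$ and a fixed system $\mathcal E$ encoding the graph of $\varphi$.

As in Section~\ref{ss:h10}, convert (i) into the solvability of a system of the form \eqref{eq:basic} over the chosen domain. For each unknown $n_i$, introduce variables $g_i,y_i$ and the equations $[g_i,t]=1$ and $y_i=g_i^e$. Replace the three kinds of equation in \eqref{eq:basic} by
\[
y_i=t,\qquad y_iy_j=y_k,\qquad\mathcal E(y_i,y_j),
\]
using new auxiliary variables in each copy of $\mathcal E$. In case (1), also require each $y_i$ to satisfy $\mathcal E(y_i,y_i')$ for a new variable $y_i'\in Y$. This forces its degree to be non-negative. Call the resulting system $\mathcal E_P$.

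A solution $(n_i)$ of the arithmetic system gives a solution of $\mathcal E_P$ in $\Gamma$, by taking $g_i=t_1^{n_i}$ and using (b). So (i) implies (ii), which implies (iii). Given a solution in $G$, the $y_i$ are shifts by Lemma~\ref{lem:shifts}. By (a), their degrees solve the arithmetic system. So (iii) implies (i).
\end{proof}

This proves Theorem~A. An indecomposable $2$-spherical matrix of indefinite type has $1\le a_{ij}a_{ji}\le3$ for some $i,j$, so Corollary~B follows from case (1). Corollary~C follows from case (2), with constants in $\Gamma_0$.

\section{Other Kac--Moody groups}\label{sec:other}

\subsection{Groups over subrings}
Let $R$ be an integral domain with field of fractions $K$. The subgroup of $G$ generated by all $u_\theta(r)$ with $r\in R$ contains $\Gamma_0$. By Theorem~\ref{thm:main}, its Diophantine problem is undecidable in cases (1) and (2). In particular, the group $\Gamma_0$ over $\Q$ has undecidable Diophantine problem for every $A$ of indefinite type.

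\subsection{The remaining cases}
Theorem~A does not cover the groups of positive characteristic with trivial commutation relations for which either $|I|=2$ or $K$ is algebraic over a finite field. All of these have right-angled Weyl group. For them the group $L$ is abelian, and over a finite field our conjugacy equations only reproduce equations in lamplighter groups such as $(\Z/p\Z)\wr\Z$. The Diophantine problem in those groups is listed as open in \cite{Dong}. A different argument therefore seems to be needed to finish Question~\ref{qu:main}.

\begin{qu}
Is the Diophantine problem undecidable in every Kac--Moody group of indefinite type over a finite field with trivial commutation relations?
\end{qu}

Proposition~\ref{prop:conj} uses both buildings. It fails in the completions of $G$, where one-sided infinite products of root elements converge.

\begin{qu}
Is the Diophantine problem, with constants in the minimal group, undecidable in the complete Kac--Moody groups of indefinite type over finite fields?
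\end{qu}

\end{document}
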